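\documentclass{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}^d}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\osc}{osc}

\title{Explicit and sharp thresholds for the turnpike property\\ in non-monotone mean field games}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study second order mean field games on the torus with a local coupling $F$ such that $F+\gamma\log m$ is nondecreasing, and ask how large $\gamma$ can be if all solutions are to have the turnpike property. Cirant and Porretta showed that a small, unspecified, amount of anti-monotonicity is admissible.

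For translation invariant systems with diffusion $\kappa$ and $H_{pp}\le\beta\,\Id$ we find the exact threshold, $4\pi^2\kappa^2/\beta$, in every dimension and for data of any size. The turnpike estimate is exponential below this value, holds with an algebraic rate at it, and can fail above it. For $x$-dependent systems with a Lipschitz Hamiltonian, not necessarily strictly convex, we give an explicit threshold. It is optimal up to a constant in dimension one, and has the optimal exponential order as $\kappa\to0$ in all dimensions. For these systems we also prove uniqueness under a condition which involves neither the horizon nor the initial measure.
\end{abstract}

\section{Introduction}

Mean field games, introduced by Lasry and Lions \cite{LL} and by Huang, Malham\'e and Caines \cite{HMC}, model Nash equilibria among a continuum of identical agents. On the torus $\T=\R^d/\mathbb Z^d$, and for local couplings, an equilibrium is a solution of
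\begin{equation}\label{mfg}
\begin{cases}
-u_t-\kappa\Delta u+H(x,Du)=F(x,m), & t\in(0,T),\\
m_t-\kappa\Delta m-\dive(mH_p(x,Du))=0, & t\in(0,T),\\
m(0)=m_0,\qquad u(T)=G(x,m(T)).
\end{cases}
\end{equation}
Here $m$ is the density of the population, and $u$ is the value function of an agent who steers $dX_t=a_t\,dt+\sqrt{2\kappa}\,dB_t$. The agent pays $F$, $G$ and a cost for the control, from which $H$ is obtained by convex duality. Thus a bound $|H_p|\le L$ is a speed limit, and a bound $H_{pp}\le\beta\,\Id$ says that the cost of the control is $\beta^{-1}$-strongly convex.

When $T$ is large one expects the equilibrium to stay close, except near the two end times, to a solution of the ergodic problem
\begin{equation}\label{erg}
\begin{cases}
\bar\lambda-\kappa\Delta\bar u+H(x,D\bar u)=F(x,\bar m),\\
-\kappa\Delta\bar m-\dive(\bar mH_p(x,D\bar u))=0,\qquad \int\bar m=1,\quad\int\bar u=0.
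\end{cases}
\end{equation}
The exponential form of this \emph{turnpike property} is the estimate
\begin{equation}\label{turn}
\|m(t)-\bar m\|_\infty+\|Du(t)-D\bar u\|_\infty\le M\big(e^{-\omega t}+e^{-\omega(T-t)}\big)\qquad\forall t\in[1,T-1],
\end{equation}
with $M,\omega>0$ independent of $T$. For monotone couplings, results of this kind go back to \cite{CLLP1,CLLP2,Po,CaPo}. For couplings which favor aggregation the property may fail, and solutions may oscillate \cite{Ci}.

The starting point of this paper is the work of Cirant and Porretta \cite{CP}. For a globally Lipschitz, locally uniformly convex Hamiltonian, they proved \eqref{turn} for all solutions when $F(x,s)+\gamma s$ is nondecreasing and $\gamma$ is small enough \cite[Theorem 4.1]{CP}. The admissible $\gamma$ is not computed. They also proved uniqueness, and treated Hamiltonians of quadratic growth with $|F|\le c\,m^\sigma$, $\sigma<2/d$. In both of these results the threshold depends on $\|m_0\|_\infty$.

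Since then, global turnpike theorems have been obtained for small nonlocal interactions by Cecchin, Conforti, Durmus and Eichinger \cite{CCDE}, and under displacement monotonicity by Cirant and M\'esz\'aros \cite{CM}. H\"ofer \cite{Ho} studies convergence in potential games by Lyapunov methods. For quadratic Hamiltonians, Cirant and De Bernardi \cite{CDB} replace smallness of the coupling by a second order stability condition on $\bar m$, and Karuturi \cite{Ka} studies the linear stability threshold for convolution couplings. The results of \cite{CDB,Ka} are local, as the data must be close to the stationary state. Focusing logarithmic couplings are also the subject of \cite{Lam}; we were unable to consult that text, and make no comparison with it.

Our aim is to determine how much aggregation the noise can compensate \emph{globally}. We measure anti-monotonicity by requiring that
\begin{equation}\label{logmon}
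s\mapsto F(x,s)+\gamma\log s\quad\text{is nondecreasing.}
\end{equation}
On a range $0<s\le m_+$, this follows from the condition of \cite{CP} with constant $\gamma/m_+$. The results are the following.

\begin{itemize}
\item In Section 3 we prove uniqueness for \eqref{mfg} with a Lipschitz Hamiltonian, under a condition independent of $T$ and of the probability measure $m_0$. It allows $F=-\gamma\log m-\gamma'm^\sigma$ for $\sigma\le2/d$. See Theorem \ref{uniq}.

\item In Section 4 we prove \eqref{turn} for all solutions as soon as
\begin{equation}\label{gL}
\gamma<\gamma_L:=\frac{L^2}{2\beta\,(e^\ell-1-\ell)},\qquad \ell:=\frac{\sqrt d\,L}{4\kappa}.
\end{equation}
No strict convexity of $H$ is needed. We also show that $\gamma_L$ cannot be improved by more than a factor $C_d(1+\ell)^{d-1}$. See Theorem \ref{main} and Proposition \ref{almost}.

\item In Section 5 we take $H$ and $F$ independent of $x$, with arbitrary $m_0$ and $G$, and we show that the exact threshold is
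\begin{equation}\label{gstar}
\gamma_*:=\frac{4\pi^2\kappa^2}{\beta}.
\end{equation}
For uniformly convex $H$ we obtain an estimate of the Fisher information which needs no a priori bound and no growth condition on $F$, and whose constants do not depend on the data. See Theorem \ref{sharp}, Corollary \ref{sharplip} and Proposition \ref{above}. For couplings $-c\,m^\sigma$ with $c$ small, the same estimate holds up to and including $\sigma=2/d$, and not beyond (Proposition \ref{power}).
\end{itemize}

In Sections 3 and 4 we combine the Lasry--Lions duality identity with an estimate of the symmetrized relative entropy in terms of a mixing time. This uses two known ideas: coupling by reflection \cite{LR}, in its analytic form \cite{PP} (its probabilistic form is the main tool of \cite{CCDE}), and the fact that contraction in total variation implies contraction in $\chi^2$ \cite{Co+}. In Section 5 we use a Lyapunov function made of the quantity in the second order estimate of \cite{LL} and of the Fisher information. It has the same shape as the quadratic form of \cite{CDB}, but we evaluate it on the space derivatives of the solution. These solve the linearized system exactly, so no smallness is needed. For quadratic $H$ the function is the time derivative of the entropy, whose convexity is a familiar tool for Schr\"odinger bridges and related flows \cite{Le,Con,GS,Sh}.

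Two questions are left open: the exact constant for $x$-dependent systems, and uniqueness for \eqref{mfg} in the whole range $\gamma<\gamma_*$. Our estimates concern all solutions of \eqref{mfg}, and we do not discuss their existence.

\section{Standing assumptions}

Space integrals are over $\T$. We write $\tilde v=v-\int v$, $\osc v=\sup v-\inf v$ and $\delta(t)=\min(t,T-t)$.

The Hamiltonian is measurable in $x$, convex and $C^1$ in $p$, and $H(\cdot,0)$ is bounded. In Sections 3 and 4 we assume that, for some $L,\beta>0$,
\begin{equation}\label{H}
|H_p(x,p)|\le L,\qquad |H_p(x,p)-H_p(x,q)|\le\beta|p-q|.
\end{equation}
We use convexity through the classical inequality
\begin{equation}\label{coco}
H(x,q)-H(x,p)-H_p(x,p)\cdot(q-p)\ge\frac1{2\beta}|H_p(x,q)-H_p(x,p)|^2 .
\end{equation}
To check it, call $\varphi(q)$ the left side and note that $0\le\varphi(q-\beta^{-1}D\varphi(q))\le\varphi(q)-\frac1{2\beta}|D\varphi(q)|^2$.

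The couplings $F,G:\T\times(0,\infty)\to\R$ are measurable in $x$. For $s$ in any compact subset of $(0,\infty)$ they are bounded and Lipschitz in $s$, uniformly in $x$. They may be singular at $s=0$.

A \emph{trajectory} is a pair $(u,m)$ solving the two equations of \eqref{mfg} in the sense of distributions, with $u,Du,m$ continuous in $(0,T)\times\T$, $m>0$ and $\int m(t)=1$. Solutions of \eqref{erg} are understood in the same way. Under \eqref{H}, a \emph{solution} of \eqref{mfg} is a trajectory such that $u,m\in C([\eps,T];L^2)\cap L^2(\eps,T;H^1)$ for all $\eps>0$, the terminal condition holds, and $m(t)$ tends weakly to the probability measure $m_0$ as $t\to0$.

By a \emph{flow with drift $b$} we mean a family of probability densities solving
\begin{equation}\label{FP}
m_t-\kappa\Delta m-\dive(mb)=0,\qquad b\text{ measurable},\quad|b|\le L.
\end{equation}
For $t\ge\eps>0$ a flow lies between two positive constants (Lemma \ref{heat}). Hence the computations below are justified by the chain rule for bounded functions in $L^2(H^1)$ with time derivative in $L^2(H^{-1})$. Finally, with $\ell$ as in \eqref{gL}, we set
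\begin{equation}\label{tau}
\tau:=\frac{2\kappa}{L^2}(e^\ell-1-\ell),\qquad\text{so that}\qquad\gamma_L=\frac\kappa{\beta\tau}.
\end{equation}
By Lemma \ref{mix}, $\tau$ bounds the mixing time of \eqref{FP}.

\section{Uniqueness for arbitrary initial measures}

In the next statement $\|m_0\|_1=1$ for every probability measure $m_0$.

\begin{thm}\label{uniq}
Assume \eqref{H}. Let $1\le q<\infty$, and let $m_0$ be a probability measure, belonging to $L^q(\T)$ if $q>1$. Suppose that
\[
F(x,s)+\gamma\log s+\gamma's^{2q/d}\quad\text{and}\quad G(x,s)+\gamma_G\log s\quad\text{are nondecreasing in }s,
\]
where $\gamma,\gamma',\gamma_G\ge0$. There is $C_0=C_0(d,\kappa,L,q)$ such that, if
\begin{equation}\label{small}
2\tau\gamma+\gamma_G+C_0\,\gamma'\,\|m_0\|_q^{2q/d}<\frac{2\kappa}\beta ,
\end{equation}
then for every $T$ problem \eqref{mfg} has at most one solution such that $\sqrt t\,\|u(t)\|_\infty\to0$ as $t\to0$.
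\end{thm}

\begin{rem}
If $q=1$ or $\gamma'=0$, condition \eqref{small} does not involve $m_0$. If $\gamma'=\gamma_G=0$, it reads $\gamma<\gamma_L$. The requirement on $u$ holds for every solution when $|F|\le C(1+|\log s|+s^{2q/d})$. Indeed, Lemma \ref{heat} then gives $|F(x,m(t))|\le C/t$ for $t\le1$, hence $\|u(t)\|_\infty=O(\log(1/t))$.
\end{rem}

Given two flows $m_1,m_2$ with drifts $b_1,b_2$, we write $\mu=m_1-m_2$, $\phi=\log(m_1/m_2)$ and
\[
J(t)=\int\mu\,\phi,\qquad B(t)=\int(m_1+m_2)|b_1-b_2|^2 .
\]
Note that $\mu^2\le\max(m_1,m_2)\,\mu\phi$. The main point of the following lemma is that no bound on the densities enters its constants.

\begin{lem}\label{key}
Let $m_1,m_2$ be two flows on $(0,T]$. Then:
\begin{itemize}
\item[(i)] $J'\le B/(4\kappa)$.
\item[(ii)] For $0<s<t\le T$, $\displaystyle\int_s^tJ\le2\tau J(s)+\frac\tau{2\kappa}\int_s^tB$.
\item[(iii)] If the two flows have the same initial measure, then $J(0^+)=0$ and
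\[
\int_0^{T}\frac{J(t)}{\min(t,1)}\,dt\le C(d,\kappa,L)\int_0^{T}B .
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) The two equations give
\[
\frac d{dt}\int m_1\phi=\int\phi\,\partial_tm_1-\int e^\phi\partial_tm_2=-\kappa\int m_1|D\phi|^2-\int m_1D\phi\cdot(b_1-b_2).
\]
Exchanging the indices and adding, we find
\begin{equation}\label{dJ}
J'=-\kappa\mathcal I-\int(m_1+m_2)D\phi\cdot(b_1-b_2)\le-\kappa\mathcal I+\sqrt{\mathcal IB},\qquad\mathcal I:=\int(m_1+m_2)|D\phi|^2,
\end{equation}
and (i) follows.

(ii) We begin with a linear estimate. Let $m$ be a flow with drift $b$. Let $\mu$ have zero mean and solve $\mu_t-\kappa\Delta\mu-\dive(\mu b)=\dive E$ in $(s,t)$, with $\mu,E$ bounded. We claim that
\begin{equation}\label{lin}
S:=\int_s^t\!\!\int\frac{\mu^2}m\le\tau A,\qquad\text{where}\quad A:=2\int\frac{\mu(s)^2}{m(s)}+\frac1\kappa\int_s^t\!\!\int\frac{|E|^2}m .
\end{equation}
Let $z$ solve $-z_t-\kappa\Delta z+b\cdot Dz=\mu/m$ in $(s,t)$, with $z(t)=0$. The source has zero mean with respect to $m$. So Duhamel's formula and Lemma \ref{mix}(ii) give
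\[
\|z(r)\|_{L^2(m(r))}\le\int_r^t\sqrt{\eta(r'-r)}\;\Big(\int\frac{\mu(r')^2}{m(r')}\Big)^{1/2}dr' .
\]
Since $\int_0^\infty\sqrt\eta\le\tau$, Young's convolution inequality yields $\int_s^t\int mz^2\le\tau^2S$. Computing $\frac d{dr}\int mz^2$, we obtain
\[
Z:=\frac12\int m(s)z(s)^2+\kappa\int_s^t\!\!\int m|Dz|^2=\int_s^t\!\!\int\mu z\le\tau S .
\]
Computing $\frac d{dr}\int\mu z$ and using the Cauchy--Schwarz inequality, we obtain
\[
S=\int\mu(s)z(s)-\int_s^t\!\!\int E\cdot Dz\le\sqrt{AZ}\le\sqrt{\tau AS},
\]
which is \eqref{lin}.

Now let $0<\vartheta<1$. The function $m=\vartheta m_1+(1-\vartheta)m_2$ is a flow with drift $b=(\vartheta m_1b_1+(1-\vartheta)m_2b_2)/m$, which is bounded by $L$. The difference $\mu=m_1-m_2$ solves the linear equation above with
\[
E=m_1(b_1-b)-m_2(b_2-b)=\frac{m_1m_2}m\,(b_1-b_2).
\]
We integrate \eqref{lin} in $\vartheta$. Since
\[
\int_0^1\frac{\mu^2}m\,d\vartheta=\mu\phi,\qquad\int_0^1\frac{m_1^2m_2^2}{m^3}\,d\vartheta=\frac{m_1+m_2}2,
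\]
the result is (ii).

(iii) Suppose first that the initial measure is the Dirac mass at $y$. Let $t\le T_1:=\min(T,1)$, and let $g=g_t(\cdot-y)$ be the heat kernel. By Lemma \ref{heat}, $C^{-1}g\le m_i\le Cg$ and $\|\mu\|_1\le C\sqrt t$. Hence $\phi$ is bounded and $J\le C\sqrt t$. With $c=\int\phi g$, the Gaussian Poincar\'e inequality, applied to the periodic function $\phi$, gives
\[
J=\int\mu(\phi-c)\le\Big(\int\frac{\mu^2}g\Big)^{1/2}\Big(2\kappa t\int g|D\phi|^2\Big)^{1/2}\le C\sqrt{J\,t\,\mathcal I}.
\]
Thus $J/t\le C\mathcal I$. By \eqref{dJ}, $J'\le-\frac\kappa2\mathcal I+\frac1{2\kappa}B$, and so $\int_0^{T_1}J/t\le C\int_0^{T_1}B$.

For a general initial measure, $m_i=\int m_i^y\,dm_0(y)$, where $m_i^y$ is the flow with drift $b_i$ starting from $y$. The function $(r,r')\mapsto(r-r')\log(r/r')$ is convex. Therefore $J\le\int J^y\,dm_0(y)$, while $B=\int B^y\,dm_0(y)$, and both estimates persist. The integral over $(T_1,T)$ is bounded by letting $s\to0$ in (ii).
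\end{proof}

\begin{proof}[Proof of Theorem \ref{uniq}]
Let $(u_i,m_i)$, $i=1,2$, be two solutions, and put $v=u_1-u_2$, $b_i=H_p(x,Du_i)$. The Lasry--Lions identity reads
\[
-\frac d{dt}\int v\mu=\sum_{i\ne j}\int m_i\big[H(x,Du_j)-H(x,Du_i)-b_i\cdot D(u_j-u_i)\big]+\int\big(F(x,m_1)-F(x,m_2)\big)\mu .
\]
By \eqref{coco} it implies
\begin{equation}\label{LL}
-\frac d{dt}\int v\mu\ge\frac B{2\beta}+\int\big(F(x,m_1)-F(x,m_2)\big)\mu .
\end{equation}
Let $\sigma=2q/d$. We have $(m_1^\sigma-m_2^\sigma)\mu\le\sigma\max(m_1,m_2)^\sigma\mu\phi$. Lemma \ref{heat}, the $L^q$--$L^\infty$ bound for the heat semigroup and $\|m_0\|_q\ge1$ give
\[
\|m_i(t)\|_\infty^\sigma\le C\|m_0\|_q^\sigma/\min(t,1).
\]
Moreover $\int v\mu\to0$ as $t\to0$, because $\|\mu(t)\|_1\le C\sqrt t$, and $\int v(T)\mu(T)\ge-\gamma_GJ(T)$. Integrating \eqref{LL} and applying Lemma \ref{key}, we get
\begin{align*}
\frac1{2\beta}\int_0^TB&\le\gamma\int_0^TJ+\gamma_GJ(T)+C\gamma'\|m_0\|_q^\sigma\int_0^T\frac{J}{\min(t,1)}\\
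&\le\frac1{4\kappa}\big(2\tau\gamma+\gamma_G+C_0\gamma'\|m_0\|_q^\sigma\big)\int_0^TB .
\end{align*}
As $B$ is bounded, \eqref{small} forces $B=0$. Then $J=0$, so $m_1=m_2$, and $u_1=u_2$ by uniqueness for the first equation.
\end{proof}

\section{The turnpike estimate with an explicit threshold}

Below, $0<m_-<m_+$ are the constants of Lemma \ref{heat}. They depend only on $d,\kappa,L$.

\begin{thm}\label{main}
Assume \eqref{H}, and suppose that \eqref{logmon} holds on $[m_-,m_+]$ for some $0\le\gamma<\gamma_L$. Then \eqref{erg} has exactly one solution. Moreover, there are $M,\omega>0$, independent of $T$ and $m_0$, such that every solution of \eqref{mfg} satisfies \eqref{turn}.
\end{thm}

\begin{proof}
We may assume $T\ge2$. No constant in this proof depends on $T$ or $m_0$.

\emph{Step 1. Uniform bounds.} By Lemma \ref{heat}, $m_-\le m\le m_+$ for $t\ge\frac12$. Hence $u(T)$ is bounded, and so is $F(x,m)$ for $t\ge\frac12$. Write
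\[
H(x,Du)=H(x,0)+b[u]\cdot Du,\qquad b[u]:=\int_0^1H_p(x,rDu)\,dr,\qquad|b[u]|\le L.
\]
Duhamel's formula and Lemma \ref{mix}(i) give $\osc u(t)\le C+2e^{-(T-t)/\tau}\osc u(T)$ for $t\ge\frac12$. By the interior gradient estimate for linear equations with bounded coefficients,
\begin{equation}\label{grad}
\|Du(t)\|_\infty\le K\big(1+e^{-(T-t)/\tau}\osc u(T)\big)\qquad\text{for }\tfrac12\le t\le T-\tfrac12 .
\end{equation}
Here $K$ depends only on $d,\kappa,L$ and on the bound for $F(x,m)-H(x,0)$. This step does not use \eqref{logmon}.

\emph{Step 2. A stationary solution.} Take $w\in C^1(\T)$ and $n\in C(\T)$ with $m_-\le n\le m_+$. By the Fredholm alternative and the strong maximum principle, there are a unique stationary flow $m$ with drift $H_p(x,Dw)$ and a unique pair $(\lambda,u)$ with
\[
\lambda-\kappa\Delta u+b[w]\cdot Du=F(x,n)-H(x,0),\qquad\textstyle\int u=0.
\]
Lemma \ref{heat} gives $m_-\le m\le m_+$, the maximum principle bounds $\lambda$, and Lemma \ref{mix}(i) bounds $\osc u$. By elliptic regularity, $(u,m)$ stays in a compact subset of $C^1(\T)\times C(\T)$. The map $(w,n)\mapsto(u,m)$ is continuous, by compactness and uniqueness for the linear problems. Schauder's theorem provides a solution $(\bar\lambda,\bar u,\bar m)$ of \eqref{erg}.

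\emph{Step 3. An integral inequality.} We use the notation of Section 3 for the trajectories $(u,m)$ and $(\bar u+\bar\lambda(T-t),\bar m)$, on the interval $[\frac12,T]$. There $\|\mu\|_2^2\le m_+J$ and $J\le C$. By \eqref{LL}, \eqref{logmon}, Lemma \ref{key}(ii) and \eqref{tau},
\begin{equation}\label{intJ}
\Big(1-\frac\gamma{\gamma_L}\Big)\int_s^tJ\le2\tau J(s)+\frac1{\gamma_L}\Big(\int v(s)\mu(s)-\int v(t)\mu(t)\Big).
\end{equation}
The function $v$ solves a linear backward equation with drift bounded by $L$ and source $F(x,m)-F(x,\bar m)$, which is bounded by $C|\mu|$. Lemma \ref{mix}(iii), Duhamel's formula and the Cauchy--Schwarz inequality give
\[
\|\tilde v(t)\|_2^2\le CN(t),\qquad N(t):=e^{-(T-t)/\tau}+\int_t^Te^{-(r-t)/\tau}J(r)\,dr .
\]
Set $\mathcal E=J+N$. Then $\mathcal E\le C$ and $|\int v\mu|=|\int\tilde v\mu|\le C\mathcal E$. Since $N'=N/\tau-J$, we also have $\int_s^tN\le\tau N(t)+\tau\int_s^tJ$. Together with \eqref{intJ}, this yields
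\begin{equation}\label{intE}
\int_s^t\mathcal E\le C_1\big(\mathcal E(s)+\mathcal E(t)\big)\qquad\text{for }\tfrac12\le s<t\le T .
\end{equation}

\emph{Step 4. Conclusion.} Let $y(r)=\int_{1/2+r}^{T-r}\mathcal E$ for $0\le r\le\frac T2-1$. By \eqref{intE}, $y\le-C_1y'$ and $y(0)\le C$, so $y(r)\le Ce^{-r/C_1}$. For $t\in[1,T-1]$ we choose $r=\delta(t)-1$ and obtain
\[
\int_{t-1/2}^{t+1/2}\big(\|\mu\|_2^2+\|\tilde v\|_2^2\big)\le Ce^{-\delta(t)/C_1}.
\]
We have $\mu_t-\kappa\Delta\mu=\dive(\mu b_1+\bar m(b_1-b_2))$ with $|b_1-b_2|\le\beta|Dv|$, and $|v_t+\kappa\Delta v|\le C(|\mu|+|Dv|)$. So Lemma \ref{smooth} gives \eqref{turn} with $\omega=1/(2C_1)$.

Finally, any solution $(\lambda',u',m')$ of \eqref{erg} produces a solution of \eqref{mfg} with $m_0=m'$ and $G=u'$, for every $T$. Taking $t=T/2\to\infty$ in \eqref{turn} shows that it equals $(\bar\lambda,\bar u,\bar m)$.
\end{proof}

\begin{rem}
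In \cite[Theorem 4.1]{CP}, $H_{pp}$ is only locally bounded. That case is covered too, with $\beta$ the bound of $H_{pp}$ on $\{|p|\le6K\}$. Indeed, \eqref{grad} gives $|Du|,|D\bar u|\le2K$ on $[\frac12,T-t_1]$, for some $t_1$ independent of $T$. For $|p|,|q|\le2K$, the proof of \eqref{coco} uses $\beta$ only in the ball of radius $6K$. One then runs Steps 3 and 4 with $T-t_1$ in place of $T$, and uses Step 1 for the remaining times.
\end{rem}

The next result shows that the exponential factor in $\gamma_L$ is necessary. We shall use several times the following observation. Suppose that $m=e^w/\int e^w$ and $u=-\frac\kappa\beta\tilde w$, and that $H(p)=\frac\beta2|p|^2$ near the range of $Du$. Then the second equation of \eqref{erg} holds, and
\begin{equation}\label{Q}
-\kappa\Delta u+H(Du)=Q(w):=\frac{\kappa^2}\beta\Big(\Delta w+\frac12|Dw|^2\Big).
\end{equation}

\begin{prop}\label{almost}
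For all $\kappa,L,\beta>0$ there are $H=H(p)$ satisfying \eqref{H}, a smooth function $V$ and a number $0<\gamma\le C_d(1+\ell)^{d-1}\gamma_L$ such that \eqref{erg}, with $F=V(x)-\gamma\log s$, has two solutions.
\end{prop}

Thus the largest constant $\gamma_c$ which can replace $\gamma_L$ in Theorem \ref{main} satisfies
\[
\gamma_L\le\gamma_c\le C_d(1+\ell)^{d-1}\gamma_L,\qquad\text{and in particular}\qquad\lim_{\kappa\to0}\kappa\log\gamma_c=-\frac{\sqrt d\,L}4 .
\]

\begin{proof}
Take $H(p)=\sup_{|\xi|\le L}\big(\xi\cdot p-\frac1{2\beta}|\xi|^2\big)$, which equals $\frac\beta2|p|^2$ for $|p|\le L/\beta$. Put $a=L/\kappa$, and define
\[
\rho(w)=\inf_{\zeta\text{ nonconstant}}\ \frac{\int|D\zeta|^2e^w}{\min_c\int(\zeta-c)^2e^w}.
\]
Let $w$ be smooth with $|Dw|<a$. There is a smooth nonconstant $\zeta$ with $\Delta\zeta+Dw\cdot D\zeta=-\rho(w)\zeta$. Set $\gamma=\kappa^2\rho(w)/\beta$ and $w_\pm=w\pm\eps\zeta$, with $\eps$ so small that $|Dw_\pm|<a$. Then $Q(w_+)-Q(w_-)=-\gamma(w_+-w_-)$. Hence $V:=Q(w_\pm)+\gamma w_\pm$ does not depend on the sign, and by \eqref{Q} both $w_+$ and $w_-$ give solutions of \eqref{erg}.

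Since $\rho$ is continuous under uniform convergence, it remains to find a Lipschitz $w$ with $|Dw|\le a$ and $\kappa^2\rho(w)/\beta\le C_d(1+\ell)^{d-1}\gamma_L$. If $\ell\le2$ we take $w=0$; then $\rho=4\pi^2$, while $\gamma_L\ge7\kappa^2/(d\beta)$.

If $\ell>2$, let $h(x)=a\operatorname{dist}(x,\mathbb Z^d)-\ell$, whose range is $[-\ell,\ell]$. Take $w=|h|$ and the test function $\zeta=\operatorname{sgn}(h)(1-e^{-|h|})$. In polar coordinates, $\int|D\zeta|^2e^w=a^2\int e^{-|h|}\le C_da$. On the balls of radius $1/a$ centered at $0$ and at $(\frac12,\dots,\frac12)$ we have $w\ge\ell-1$, and respectively $\zeta\le-\frac12$ and $\zeta\ge\frac12$. So the denominator is at least $c_da^{-d}e^\ell$. Since $a=4\ell/\sqrt d$,
\[
\kappa^2\rho(w)/\beta\le C_d\,a^{d-1}L^2e^{-\ell}/\beta\le C_d'\,\ell^{d-1}\gamma_L.\qedhere
\]
\end{proof}

\section{The exact threshold for translation invariant systems}

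In this section $H=H(p)$ is of class $C^2$, $F=f(s)$ is locally Lipschitz in $(0,\infty)$, and \eqref{H} is not assumed. The pair $\bar u=0$, $\bar m=1$ solves \eqref{erg} with $\bar\lambda=f(1)-H(0)$. Recall that $\gamma_*=4\pi^2\kappa^2/\beta$.

\begin{thm}\label{sharp}
Let $f(s)+\gamma\log s$ be nondecreasing, with $0\le\gamma\le\gamma_*$. Let $(u,m)$ be a trajectory along which $\alpha\,\Id\le H_{pp}(Du)\le\beta\,\Id$, for some $\alpha>0$. Set $\omega=2\pi\sqrt{\alpha(\gamma_*-\gamma)}$ and
\[
\mathcal R(t)=e^{-\omega\delta(t)}\quad\text{if }\gamma<\gamma_*,\qquad\mathcal R(t)=1/\delta(t)\quad\text{if }\gamma=\gamma_* .
\]
\begin{itemize}
\item[(i)] There is $M$, depending only on $d,\kappa,\alpha,\beta,\gamma$, such that
\[
\int\frac{|Dm(t)|^2}{m(t)}+\int_{t-1/2}^{t+1/2}\!\!\int m|D^2u|^2\le M\,\mathcal R(t)^2\qquad\forall t\in[1,T-1].
\]
\item[(ii)] If moreover $|Du|\le\mathcal U$, there is $M'$, depending also on $\mathcal U,H,f$, such that
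\[
\|m(t)-1\|_\infty+\|Du(t)\|_\infty\le M'\,\mathcal R(t)\qquad\forall t\in[1,T-1].
\]
\end{itemize}
\end{thm}

\begin{rem}
Nothing is required at $t=0$ or $t=T$. For $H=\frac\beta2|p|^2$ and $f=-\gamma\log s$, the system linearized at $(0,1)$ has eigenvalues $\pm(\kappa^2|k|^4-\beta\gamma|k|^2)^{1/2}$, where $k\in2\pi\mathbb Z^d\setminus\{0\}$. In this model, $\gamma_*$ is therefore the threshold of linear stability, and the global rate $\omega$ coincides with the linear one.
\end{rem}

The proof rests on two inequalities. Their one-dimensional ingredients are known, see \cite{EY,DGJ} for the first and \cite{EHL} for the second. Subscripts $i$ denote derivatives in $x_i$, and $|D^2\theta|^2=\sum_{i,j}\theta_{ij}^2$.

\begin{lem}\label{ineq}
Let $m,\theta\in W^{2,p}(\T)$ for all $p<\infty$, with $m>0$ and $\int m=1$. Set
\[
I=\int\frac{|Dm|^2}m,\qquad X=\Big(\int m|D^2\theta|^2\Big)^{1/2},\qquad Y=\Big(\int m|D^2\log m|^2\Big)^{1/2}.
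\]
Then
\[
R:=Y^2-4\pi^2I\ge\frac{I^2}{12d},\qquad\qquad\Big|\int m\Delta\theta\Big|\le\frac{X\sqrt I}{2\pi}.
\]
\end{lem}

\begin{proof}
By density we may take $m,\theta$ smooth. Let $\psi=\sqrt m$ and $I^{(i)}=4\int\psi_i^2$, so that $I=\sum_iI^{(i)}$. We have $m\,(\log m)_{ii}^2=4(\psi_{ii}-\psi_i^2/\psi)^2$, and $\int\psi_{ii}\psi_i^2/\psi=\frac13\int\psi_i^4/\psi^2$ by integration by parts. Discarding the mixed derivatives, we find
\begin{equation}\label{Y}
Y^2\ge\sum_i\Big(4\int\psi_{ii}^2+\frac43\int\frac{\psi_i^4}{\psi^2}\Big).
\end{equation}
By Wirtinger's inequality, $4\int\psi_{ii}^2\ge4\pi^2I^{(i)}$. Since $\int\psi^2=1$, we also have $\int\psi_i^4/\psi^2\ge(I^{(i)})^2/16$. The first inequality follows.

For the second, consider a line parallel to the $x_i$-axis, and let $c=(\int_0^1m^{-1}dx_i)^{-1}$ on this line. The function $\psi\exp(\sqrt{-1}\,\pi c\int_0^{x_i}m^{-1})$ changes sign when $x_i$ increases by $1$. Wirtinger's inequality for antiperiodic functions gives
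\[
\int_0^1\psi_i^2\,dx_i+\pi^2c\ge\pi^2\int_0^1m\,dx_i .
\]
Hence $\int_0^1\frac{(m-c)^2}m\,dx_i=\int_0^1m\,dx_i-c\le\pi^{-2}\int_0^1\psi_i^2\,dx_i$. As $c$ does not depend on $x_i$,
\[
\Big|\int m\theta_{ii}\Big|=\Big|\int(m-c)\theta_{ii}\Big|\le\frac{\sqrt{I^{(i)}}}{2\pi}\Big(\int m\theta_{ii}^2\Big)^{1/2}.
\]
We sum over $i$ and apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
\emph{Step 1. The Lyapunov function.} Parabolic $L^p$ theory, applied in turn to $u$, $m$ and $u_i$, shows that these functions belong to $W^{2,1}_p$ locally in time, for all $p<\infty$. Put $b=H_p(Du)$, $A=H_{pp}(Du)$ and $w=\log m$. Differentiating the system in $x_i$ gives
\[
-\partial_tu_i-\kappa\Delta u_i+b\cdot Du_i=(f(m))_i,\qquad\partial_tm_i-\kappa\Delta m_i-\dive(m_ib)=\dive(mADu_i).
\]
From these equations and from $Dm_i=mDw_i+w_iDm$ we obtain
\begin{align*}
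-\frac d{dt}\int u_im_i&=\int m\,ADu_i\cdot Du_i+\int(f(m))_i\,m_i,\\
\frac d{dt}\int\frac{m_i^2}m&=\int\big(2w_i\,\partial_tm_i-w_i^2\,\partial_tm\big)=-2\kappa\int m|Dw_i|^2-2\int m\,ADu_i\cdot Dw_i .
\end{align*}
Let $a=\kappa/\beta$ and $\theta=u+aw$. With $I,X,Y,R$ as in Lemma \ref{ineq}, define
\[
\Psi(t)=-\int Du\cdot Dm-aI=\int m\Delta\theta .
\]
Completing the square, we find
\[
\Psi'=\sum_i\int m\Big[AD\theta_i\cdot D\theta_i+(2a\kappa\,\Id-a^2A)Dw_i\cdot Dw_i\Big]+\int D(f(m))\cdot Dm .
\]
Since $2a\kappa-a^2\beta=\kappa^2/\beta$, it follows that
\begin{equation}\label{dPsi0}
\Psi'\ge\alpha X^2+\frac{\kappa^2}\beta Y^2+\int D(f(m))\cdot Dm .
\end{equation}
The assumption on $f$ bounds the last term from below by $-\gamma I$. Therefore
\begin{equation}\label{dPsi}
\Psi'\ge\alpha X^2+(\gamma_*-\gamma)I+\frac{\kappa^2}\beta R .
\end{equation}
Since $aA\le\kappa\,\Id$, we also have
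\begin{equation}\label{dI}
I'=-2\sum_i\int m\Big[(\kappa\,\Id-aA)Dw_i\cdot Dw_i+AD\theta_i\cdot Dw_i\Big]\le2\beta XY .
\end{equation}

\emph{Step 2. Decay of $\Psi$.} By Lemma \ref{ineq} and Young's inequality, $|\Psi|^{4/3}\le C(X^2+I^2)\le C(X^2+R)$. Thus \eqref{dPsi} gives $\Psi'\ge c|\Psi|^{4/3}$ in $(0,T)$. If $\Psi(t)>0$, then $\Psi^{-1/3}$ is positive on $(t,T)$ and has derivative at most $-c/3$. Hence $\Psi(t)^{-1/3}\ge c(T-t)/3$. Arguing backwards in time when $\Psi(t)<0$, we conclude that
\begin{equation}\label{univ}
-Ct^{-3}\le\Psi(t)\le C(T-t)^{-3}\qquad\forall t\in(0,T).
\end{equation}
If $\gamma<\gamma_*$, then \eqref{dPsi} and Lemma \ref{ineq} also give
\[
\Psi'\ge2\sqrt{\alpha(\gamma_*-\gamma)}\,X\sqrt I\ge2\omega|\Psi| .
\]
We integrate this on $(t,T-\frac14)$ if $\Psi(t)>0$, and on $(\frac14,t)$ if $\Psi(t)<0$. By \eqref{univ},
\begin{equation}\label{expPsi}
|\Psi(t)|\le Ce^{-2\omega\delta(t)}\qquad\text{whenever }\delta(t)\ge\tfrac14 .
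\end{equation}

\emph{Step 3. Proof of (i).} Fix $t$ with $\delta=\delta(t)\ge1$. Let $h=1$ if $\gamma<\gamma_*$ and $h=\delta$ if $\gamma=\gamma_*$, and put $\Sigma=[t-\frac34h,t+\frac34h]$. We integrate \eqref{dI} and average over the starting time in $[t-\frac34h,t-\frac12h]$. This gives
\begin{equation}\label{supI}
\sup_{|s-t|\le1/2}I(s)\le\frac4h\int_\Sigma I+2\beta\Big(\int_\Sigma X^2\Big)^{1/2}\Big(\int_\Sigma Y^2\Big)^{1/2}.
\end{equation}
Next we integrate \eqref{dPsi} over $\Sigma$, and recall that $Y^2=4\pi^2I+R$.

If $\gamma<\gamma_*$, then \eqref{expPsi} gives $\int_\Sigma(X^2+I+R)\le Ce^{-2\omega\delta}$.

If $\gamma=\gamma_*$, then \eqref{univ} gives $\int_\Sigma(X^2+R)\le C\delta^{-3}$. Since $I^2\le12dR$, the Cauchy--Schwarz inequality yields $\int_\Sigma I\le C/\delta$, and so $\int_\Sigma Y^2\le C/\delta$.

In both cases the right side of \eqref{supI} is at most $C\mathcal R(t)^2$. Assertion (i) follows, because $\int m|D^2u|^2\le2X^2+2a^2(4\pi^2I+R)$.

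\emph{Step 4. Proof of (ii).} The drift is now bounded, so by Lemma \ref{heat} $m$ lies between two positive constants after time $\frac12$. Let $\mu=m-1$ and $v=u-\bar\lambda(T-t)$. Step 3 and the Poincar\'e inequality give
\[
\int_{t-1/2}^{t+1/2}\big(\|\mu\|_2^2+\|\tilde v\|_2^2\big)\le C\mathcal R(t)^2 .
\]
Moreover $\mu_t-\kappa\Delta\mu=\dive(mH_p(Dv)-H_p(0))$ and $-v_t-\kappa\Delta v=f(m)-f(1)-H(Dv)+H(0)$. Lemma \ref{smooth} applies and proves (ii).
\end{proof}

For Lipschitz Hamiltonians the gradient bound is automatic, and the threshold does not depend on $L$.

\begin{cor}\label{sharplip}
Let $H_p$ be bounded and $0<H_{pp}\le\beta\,\Id$. If $f(s)+\gamma\log s$ is nondecreasing with $0\le\gamma<\gamma_*$, then every solution of \eqref{mfg} satisfies \eqref{turn}, with $\bar m=1$, $\bar u=0$ and constants independent of $T$ and $m_0$. If $\gamma=\gamma_*$, the same holds with right side $M/\delta(t)$.
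\end{cor}

\begin{proof}
By Step 1 of Theorem \ref{main}, $m\le m_+$ and $|Du|\le\mathcal U$ on $[\frac12,T-\frac12]$, with $\mathcal U$ independent of $T$ and $m_0$. This settles the times with $\delta(t)\le\frac32$. For the others, apply Theorem \ref{sharp}(ii) on that interval, with $\alpha$ the least eigenvalue of $H_{pp}$ on $\{|p|\le\mathcal U\}$.
\end{proof}

A nonconstant solution of \eqref{erg} is incompatible with these estimates. So the next result shows that $\gamma_*$ cannot be increased.

\begin{prop}\label{above}
Let $H=\frac\beta2|p|^2$ and $f=-\gamma\log s$. For every $\gamma>\gamma_*$, problem \eqref{erg} has a smooth nonconstant solution. The same is true for some $H$ as in Corollary \ref{sharplip}.
\end{prop}

\begin{proof}
By \eqref{Q}, it suffices to find a nonconstant $1$-periodic solution $w(x_1)$ of
\[
w''+\tfrac12(w')^2+kw=0,\qquad k=\beta\gamma/\kappa^2>4\pi^2 .
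\]
The quantity $e^w((w')^2+2k(w-1))$ is conserved. Its level sets with values in $(-2k,0)$ are closed curves around the equilibrium $0$. Hence the solution with $w(0)=r\in(0,1)$ and $w'(0)=0$ is periodic, and its period is continuous in $r$. As $r\to0$ the period tends to $2\pi/\sqrt k<1$. As $r\to1$ it tends to infinity, since the solution with $r=1$ is $1-kx_1^2/2$. So the period is $1$ for some $r$. For the last assertion, modify $H$ radially outside a ball containing the range of $D\bar u$.
\end{proof}

We end with power couplings, for which \cite{CP} requires $\sigma<2/d$ when $H$ has quadratic growth.

\begin{prop}\label{power}
Let $\alpha\,\Id\le H_{pp}\le\beta\,\Id$ and $f=-c\,s^\sigma$, with $\alpha,c,\sigma>0$.
\begin{itemize}
\item[(a)] There is $c_d>0$ such that, if $\sigma\le2/d$ and $c\le c_d\kappa^2/\beta$, then (i) and (ii) of Theorem \ref{sharp} hold for every trajectory, with $\mathcal R(t)=e^{-\omega\delta(t)}$ and $\omega=\pi\sqrt{2\alpha\gamma_*}$.
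\item[(b)] If $\sigma>2/d$ and $H=\frac\beta2|p|^2$, there are arbitrarily small $c$ for which \eqref{erg} has a smooth nonconstant solution.
\end{itemize}
\end{prop}

\begin{proof}
(a) Let $\psi=\sqrt m$. Since $\int\psi\le1$, we have $\psi\le2\tilde\psi$ where $m>4$. Splitting the integral at $m=4$, we get
\[
\int m^{1+\sigma}|D\log m|^2\le16I+\Big(\int|2\tilde\psi|^{2+8/d}\Big)^{1/2}\Big(16\int\frac{|D\psi|^4}{\psi^2}\Big)^{1/2}.
\]
The Gagliardo--Nirenberg inequality gives $\int|\tilde\psi|^{2+8/d}\le C_d\|\tilde\psi\|_2^{8/d}\|\Delta\psi\|_2^2$, and $\|\tilde\psi\|_2\le1$. By \eqref{Y}, the right side above is thus at most $C_dY^2$. For $c_d$ small, \eqref{dPsi0} becomes
\[
\Psi'\ge\alpha X^2+\frac{\kappa^2}{2\beta}Y^2=\alpha X^2+\frac{\gamma_*}2I+\frac{\kappa^2}{2\beta}R .
\]
Steps 2--4 apply with this inequality in place of \eqref{dPsi}.

(b) We use the classical concentrating ground states. Let $n$ be the least integer larger than $2/\sigma$. Then $n\le d$ and $(n-2)\sigma<2$, so $H^1(\mathbb T^n)$ embeds compactly in $L^p$ for $p=2\sigma+2$. For large $\Lambda$, let $S$ be the minimum of $(\|D\psi\|_2^2+\Lambda\|\psi\|_2^2)/\|\psi\|_p^2$ on $H^1(\mathbb T^n)\setminus\{0\}$. A bump of width $\Lambda^{-1/2}$ shows that $S\le C\Lambda^{1-n/2+n/p}$. A multiple $\psi$ of a minimizer is a positive smooth solution of $-\Delta\psi+\Lambda\psi=\psi^{2\sigma+1}$, and
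\[
\|\psi\|_2^2\le\Lambda^{-1}S^{p/(p-2)}\le C\Lambda^{1/\sigma-n/2}\to0\qquad\text{as }\Lambda\to\infty .
\]
In particular $\psi$ is not the constant $\Lambda^{1/(2\sigma)}$. Regard $m=\psi^2/\|\psi\|_2^2$ as a density on $\T$. Then
\[
Q(\log m)=\frac{2\kappa^2}\beta\,\frac{\Delta\psi}\psi=\frac{2\kappa^2}\beta\big(\Lambda-\|\psi\|_2^{2\sigma}m^\sigma\big).
\]
By \eqref{Q} we have a solution of \eqref{erg} with $c=2\kappa^2\|\psi\|_2^{2\sigma}/\beta$.
\end{proof}

Part (b) rules out a threshold independent of the data. It does not rule out one depending on $m_0$ and $G$; compare \cite[Remark 3.10]{CP}.

\appendix
\section{Appendix}

This appendix contains the linear estimates used above. We take from \cite{Ar} the following facts about \eqref{FP}. It has a fundamental solution, which is continuous for distinct times. Every flow is the integral of this kernel against its initial measure. The same kernel represents the solutions of the adjoint backward equation.

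Let $\Gamma_t(z)=(4\pi\kappa t)^{-d/2}e^{-|z|^2/(4\kappa t)}$, and let $g_t$ be its periodization.

\begin{lem}\label{heat}
There is $C=C(d,\kappa,L)$ such that every flow with initial measure $m_0$ satisfies, for $0<t\le1$,
\[
C^{-1}g_t*m_0\le m(t)\le C\,g_t*m_0,\qquad\|m(t)-g_t*m_0\|_1\le C\sqrt t .
\]
Consequently $m_-\le m(t)\le m_+$ for all $t\ge\frac12$, with $m_\pm>0$ depending only on $d,\kappa,L$.
\end{lem}

\begin{proof}
Put $a=L/(2\kappa)$, $\chi=a\sqrt{|z|^2+t}+K\sqrt t$ and $W^\pm=\Gamma e^{\pm\chi}$. Then
\[
\pm\frac{W^\pm_t-\kappa\Delta W^\pm}{W^\pm}=\chi_t+\frac{z\cdot D\chi}t-\kappa\Delta\chi\mp\kappa|D\chi|^2,\qquad\frac{L|DW^\pm|}{W^\pm}\le\frac{a|z|}t+La .
\]
We have $\chi_t\ge K/(2\sqrt t)$, $z\cdot D\chi\ge a(|z|-\sqrt t)$, $\Delta\chi\le ad/\sqrt t$ and $|D\chi|\le a$. So, for $K=2a(1+\kappa d+\kappa a+L)$ and $t\le1$,
\[
\pm(W^\pm_t-\kappa\Delta W^\pm)\ge L|DW^\pm| .
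\]
The periodizations $Z^\pm$ satisfy the same inequalities. They also satisfy $Z^-\le g_t\le Z^+$ and $\|Z^+-Z^-\|_1\le C\sqrt t$. By \eqref{FP}, the function $s\mapsto\pm\int m(s,y)Z^\pm(t-s,y-x)\,dy$ is nonincreasing on $(0,t)$. Comparing its limits at the two ends gives
\[
Z^-(t)*m_0\le m(t)\le Z^+(t)*m_0 ,
\]
and the $L^1$ estimate follows.

For $z\in[-\frac12,\frac12]^d$ and $k\in\mathbb Z^d$ we have $|z+k|^2\ge|z|^2+\sum_i(k_i^2-|k_i|)$. Hence $Z^+(t,z)\le C\Gamma_t(z)\le C'Z^-(t,z)$ for $t\le1$, which proves the pointwise bounds. For the last assertion, restart the flow at time $t-\frac12$.
\end{proof}

For $|b|\le L$ and $s<t$, let $P_{s,t}\zeta$ be the value at time $s$ of the solution of $-z_t-\kappa\Delta z+b\cdot Dz=0$ with $z(t)=\zeta$.

\begin{lem}\label{mix}
There is a function $\eta$, depending only on $d,\kappa,L$, with $0\le\eta(t)\le2e^{-t/\tau}$ and $\int_0^\infty\sqrt\eta\le\tau$, such that:
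\begin{itemize}
\item[(i)] $\osc P_{s,t}\zeta\le\eta(t-s)\osc\zeta$;
\item[(ii)] $\int(P_{s,t}\zeta)^2m(s)\le\eta(t-s)\int\zeta^2m(t)$, if $m$ is a flow with drift $b$ and $\int\zeta\,m(t)=0$;
\item[(iii)] $\|P_{s,t}\zeta-\int P_{s,t}\zeta\|_2\le C(d,\kappa,L)\,e^{-(t-s)/\tau}\|\tilde\zeta\|_2$.
\end{itemize}
\end{lem}

\begin{proof}
(i) Let $\eta$ be the best constant in (i) over all smooth $\zeta$ and all smooth $b$ with $|b|\le L$. The general case follows by mollification. By the maximum principle, $\eta\le1$ and $\eta$ is nonincreasing. We shall prove that
\begin{equation}\label{eta}
\int_0^\infty e^{t/\tau}\eta(t)\,dt\le\tau .
\end{equation}
This gives $\int_0^\infty\sqrt\eta\le\tau$ by the Cauchy--Schwarz inequality. It also gives $\eta(t)(e^{t/\tau}-1)\le1$, hence $\eta(t)\le2e^{-t/\tau}$.

Fix $\rho>\sqrt d/2$. Let $S_t$ be the positive semigroup generated by $4\kappa\partial_{rr}+2L\partial_r$ on $(0,\rho)$, with Dirichlet condition at $0$ and Neumann condition at $\rho$. Reversing time, consider a periodic solution of $z_t=\kappa\Delta z-b\cdot Dz$ with $z(0)=\zeta$ and $\osc\zeta\le1$. Let $w(t)=S_t\min(\|D\zeta\|_\infty r,1)$. The maximum principle, applied to $w$ and then to $w_r$, gives $w\ge0$ and $w_r\ge0$.

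Suppose that $z(t,x)-z(t,y)-w(t,|x-y|)-\eps t$ has a positive maximum over $0\le t\le t_1$ and $x,y\in\R^d$ with $|x-y|\le\rho$. At such a point $t>0$ and $x\ne y$. Translating $y$ by an integer vector, we may assume $|x-y|\le\sqrt d/2<\rho$. With $e=(x-y)/|x-y|$, we then have $Dz(x)=Dz(y)=w_re$. The second derivatives in the directions $(e,-e)$ and $(e',e')$, $e'\perp e$, give $\Delta z(x)-\Delta z(y)\le4w_{rr}$. Thus
\[
\eps+w_t\le z_t(x)-z_t(y)\le4\kappa w_{rr}+2Lw_r ,
\]
a contradiction. Letting $\eps\to0$ we get $\osc z(t)\le w(t,\rho)$, and so $\eta(t)\le(S_t1)(\rho)$.

The operator $\mathcal G=\int_0^\infty S_t\,dt$ is positive. Solving $4\kappa\varphi''+2L\varphi'=-1$ with $\varphi(0)=\varphi'(\rho)=0$, we find
\[
\mathcal G1\le\Theta_\rho:=\frac1{2L}\int_0^\rho\big(e^{Lr/(2\kappa)}-1\big)\,dr,\qquad\Theta_\rho\to\frac\tau2\quad\text{as }\rho\downarrow\frac{\sqrt d}2 .
\]
Since $\int_0^\infty e^{t/\tau}S_t1\,dt=\sum_{n\ge0}\tau^{-n}\mathcal G^{n+1}1\le\sum_{n\ge0}\tau^{-n}\Theta_\rho^{n+1}$, estimate \eqref{eta} follows.

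(ii) The operator $P=P_{s,t}$ is positive, $P1=1$, and $\int P\zeta\,m(s)=\int\zeta\,m(t)$. So $P$ is a contraction from $L^2(m(t))$ to $L^2(m(s))$. Its adjoint is positive and $P^*1=1$, hence $P^*$ does not increase oscillations. The operator $P^*P$ is self-adjoint, nonnegative and preserves the mean. Let $\zeta$ be bounded, with zero mean and unit norm in $L^2(m(t))$. By the spectral theorem, Jensen's inequality and (i),
\[
\langle P^*P\zeta,\zeta\rangle^n\le\langle(P^*P)^n\zeta,\zeta\rangle\le\osc\,(P^*P)^n\zeta\le\eta(t-s)^n\osc\zeta .
\]
Take $n$-th roots, let $n\to\infty$, and conclude by density.

(iii) We may assume $\int\zeta=0$. For $t-s\le1$, Lemma \ref{heat} with Dirac initial data gives $|P_{s,t}\zeta|\le Cg_{t-s}*|\zeta|$, which is enough. For $t-s>1$ it gives $\|P_{t-1,t}\zeta\|_\infty\le C\|\zeta\|_2$, and we apply (i) on $(s,t-1)$.
\end{proof}

\begin{lem}\label{smooth}
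Let $\mu,v,Dv$ be bounded and continuous in $\mathcal C=(t_0-\frac12,t_0+\frac12)\times\T$. Suppose that $\mu_t-\kappa\Delta\mu=\dive E$ and $-v_t-\kappa\Delta v=h$, with $|E|+|h|\le K(|\mu|+|Dv|)$. Then
\[
\|\mu(t_0)\|_\infty+\|Dv(t_0)\|_\infty\le C(d,\kappa,K)\,\mathcal N,\qquad\mathcal N:=\|\mu\|_{L^2(\mathcal C)}+\|\tilde v\|_{L^2(\mathcal C)} .
\]
\end{lem}

\begin{proof}
Let $y(t)=\|\mu(t)\|_\infty+\|Dv(t)\|_\infty$, $\rho(t)=\frac12-|t-t_0|$ and $n=\frac d4+1$. For $0<r'\le r\le\rho(t)/2$, write Duhamel's formula for $\mu$ from time $t-r'$ and for $v$ from time $t+r'$. This gives
\[
y(t)\le C(r')^{-\frac d4-\frac12}\big(\|\mu(t-r')\|_2+\|\tilde v(t+r')\|_2\big)+CK\sqrt r\sup_{|s-t|\le r}y(s).
\]
After averaging over $r'\in(r/2,r)$, the first term is at most $Cr^{-n}\mathcal N$. Choose $r=\eps\rho(t)$ with $\eps\le\frac12$. The finite quantity $S=\sup\rho^ny$ then satisfies $S\le C\eps^{-n}\mathcal N+2^nCK\sqrt\eps\,S$. For $\eps$ small, $S\le C\mathcal N$.
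\end{proof}

\end{document}
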